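\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\title{Rouquier blocks of higher level contain every block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Quot}{Quot}
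\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\begin{abstract}
We prove that every block of an Ariki-Koike algebra at a root of unity is graded Morita equivalent to a quotient of a Rouquier block with the same quantum characteristic. We use the construction to decide in which levels James' conjecture holds for Rouquier blocks. It is known to hold in level one. We show that it fails in every level $r\geq 2$: for each large prime $p$, some Rouquier block of level $r$ and weight $O(rp^{3/4})$ has different decomposition numbers in characteristics $p$ and $0$.
\end{abstract}
\maketitle

\section{Introduction}

A special case is worth isolating when it is easier than the general problem and still has something to say about it. For the symmetric groups and the Hecke algebras of type $A$, the special case of choice is the Rouquier block. Every block is derived equivalent to one~\cite{CR}, and a Rouquier block of weight $w$ in characteristic $p$ is understood far better than a general block.

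\begin{itemize}
\item It has a local description up to Morita equivalence. For symmetric groups with $w<p$ this is a wreath product~\cite{CK}, and in general it is a Turner double~\cite{EK}.
\item Its decomposition numbers in characteristic $0$ are given by a closed formula~\cite{LMi}.
\item If $w<p$ then the same formula holds in characteristic $p$~\cite[Corollary~3.15]{JLM}. Thus James' conjecture is true for Rouquier blocks, although it is false in general~\cite{Wi1,Sp}.
\end{itemize}

Lyle~\cite{L1} defined Rouquier blocks for the Ariki-Koike algebras of any level $r$, and asked how much of this survives. Her first question was whether these blocks are Morita equivalent to local objects in the spirit of Chuang and Kessar. Her second was whether their decomposition numbers have a closed formula, either in characteristic $0$ or when the weight is small. She later found a formula for pairs of multipartitions with the same multicore, and showed that it persists in characteristic $p$ when each component has fewer than $p$ removable rim hooks~\cite{L2}. The Scopes classes of Rouquier blocks have since been determined~\cite{We1,CT}, the blocks have been characterised by cuspidal tilings~\cite{MNSS}, and they have been presented as steadied quotients of KLRW algebras~\cite{MW}.

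In this paper we show that Rouquier blocks of higher level are not an easier special case. Our first result, Theorem~\ref{Universal}, is that \emph{every block of an Ariki-Koike algebra at a root of unity is graded Morita equivalent to a quotient of a Rouquier block with the same quantum characteristic}. The equivalence exists over every field and respects reduction modulo $p$. So any local objects that describe all Rouquier blocks must have all other blocks among their quotients.

Our second result, Theorem~\ref{James}, shows that the difficulty is already present in level two, that is, for Hecke algebras of type $B$. \emph{For every $r\geq2$ and every prime $p>2\cdot10^6$, there is a Rouquier block of level $r$ and weight at most $8000\,r\,p^{3/4}$ whose decomposition numbers in characteristic $p$ differ from those in characteristic $0$.} Hence James' conjecture holds for the Rouquier blocks of level $r$ if and only if $r=1$. Moreover, no bound on $p$ which is linear in the weight can repair it. In particular, no formula that is independent of the characteristic gives all the decomposition numbers of Rouquier blocks of weight less than $p$.

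Section~\ref{Defs} contains the background. In Section~\ref{Embed} we replace a module by its complement inside a large block of weight $0$, and then move the complement into a Rouquier block. The first step resembles the twist automorphism of a quantum unipotent cell~\cite{KO} and the duality in~\cite{KKOP}; we need a Morita equivalence and prove it directly. The second step applies the method of Scopes, Chuang--Rouquier and Webster~\cite{CR,We1} to a Serre subcategory instead of a whole block.

To reach level two, we need a simple module of a Hecke algebra of type $A$ which becomes reducible modulo $p$ and has at most two conormal nodes. We do not know the second property for the examples of~\cite{Wi1,Sp}, or for the counterexamples to Andersen's conjecture announced by Speyer and Williamson (see~\cite{Ex}). In Section~\ref{Sec:James} we therefore construct suitable modules from vector bundles on $\PP^1$. Detecting torsion by an Euler number is Williamson's idea~\cite{Wi2}. Our passage from bundles to Hecke algebras is modelled on the pairing between thin and thick flag varieties in~\cite{KT,Yun}, and it relies on modular Koszul duality~\cite{AMRW}.

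We do not construct a local object. The level of the Rouquier block in Theorem~\ref{Universal} depends on the given block, and the quantum characteristic in Theorem~\ref{James} grows with $p$.

\section{Definitions}\label{Defs}

\subsection{The Ariki-Koike algebra}
Fix $e\geq2$ and let $I=\Z/e\Z$. We write $\al_i$, $\La_i$ and $\delta$ for the simple roots, fundamental weights and null root of $\widehat{\mathfrak{sl}}_e$, and $(\,,\,)$ for the invariant form with $(\La_i,\al_j)=\delta_{ij}$. The Chevalley generators are $e_i$ and $f_i$, and the $e_i$ generate the subalgebra $\nn$. Given $(s_1,\ldots,s_r)\in\Z^r$, put $\La=\sum_k\La_{s_k}$. Let $V(\La)$ be the irreducible module with highest weight vector $v_\La$.

Let $\F$ be a field. A \emph{word} $\bi=i_1\ldots i_n$ with letters in $I$ has \emph{content} $\sum_k\al_{i_k}$. Let $R_\beta$ be the KLR algebra of type $A^{(1)}_{e-1}$ over $\F$, with the parameters of~\cite{BK1}. It has an idempotent $1_\bi$ for each word of content $\beta$. Its cyclotomic quotient $R^\La_\beta$ is defined by the relations $y_1^{(\La,\al_{i_1})}1_\bi=0$. If $q\in\F$ is a primitive $e$th root of unity, then the non-zero algebras $R^\La_\beta$ are exactly the blocks of the Ariki-Koike algebras $\mathcal H_{r,n}(q,(q^{s_1},\ldots,q^{s_r}))$ for $n\geq0$~\cite{BK1,LM}. The \emph{weight} of the block, in the sense of Fayers~\cite{Fa}, is
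\[
w(\La,\beta)=(\La,\beta)-\tfrac12(\beta,\beta)=\tfrac12\big(|\La|^2-|\La-\beta|^2\big).
\]
It depends only on the Weyl group orbit of $\La-\beta$.

All modules are finite-dimensional and admit a grading. The \emph{words of} a module $X$ are the $\bi$ with $1_\bi X\neq0$, and $\ch X=\sum_\bi\dim(1_\bi X)\,\bi$. Let $E_i$ and $F_i$ be the exact biadjoint functors of $i$-restriction and $i$-induction, and put $E_\bi=E_{i_1}\cdots E_{i_n}$ and $F_\bi=F_{i_n}\cdots F_{i_1}$. We use the following standard facts.

\begin{enumerate}
\item[(K1)] The complexified Grothendieck group of $\bigoplus_\beta R^\La_\beta$ is $V(\La)$, with $E_i$ and $F_i$ inducing $e_i$ and $f_i$. The class of a module is determined by its character, in a way that does not depend on $\F$. The classes of the indecomposable projective modules are linearly independent~\cite{Ar,BK2}.

\item[(K2)] The Kac--Moody $2$-category $\UU$ acts on the $R^\La_\beta$-modules~\cite{KK,We2}. For any weight $\lambda$ it has these properties~\cite{KL,KLMS,BD}.
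\begin{enumerate}
\item The $2$-morphisms $E_\bi\one_\lambda\to E_\bj\one_\lambda$ are spanned by products of elements of the KLR algebra with endomorphisms of $\one_\lambda$.
\item Every $1$-morphism with source $\lambda$ is a summand of a direct sum of shifts of $1$-morphisms $F_\bi E_\bj\one_\lambda$.
\item If $n=(\lambda,\al_i)\geq0$, then $E_i^{(n)}F_i^{(n)}\one_\lambda$ is the direct sum of $\one_\lambda$ and shifts of $F_i^{(k)}E_i^{(k)}\one_\lambda$ with $k\geq1$. The same holds at $s_i\lambda$ with $E$ and $F$ exchanged.
\end{enumerate}
By (c), $F_i^{(n)}$ is an equivalence from the modules of weight $\lambda$ killed by $E_i$ to the modules of weight $s_i\lambda$ killed by $F_i$.

\item[(K3)] A simple $R_\beta$-module is an $R^\La_\beta$-module if and only if, for each $i$, none of its words begins with $(\La,\al_i)+1$ copies of $i$~\cite[Proposition~2.4]{LV}.
\end{enumerate}

Suppose that $\F$ has characteristic $p>0$. If $L$ is a simple $R^\La_\beta$-module over $\mathbb C$, then $\ch L=\sum_Da_{LD}\ch D$, where $D$ runs over the simple modules over $\F$ and $a_{LD}\in\Z_{\geq0}$. The \emph{adjustment matrix} $(a_{LD})$ is unitriangular, and the decomposition matrix over $\F$ is the decomposition matrix over $\mathbb C$ multiplied by it~\cite{BK2}. So the two decomposition matrices agree if and only if the adjustment matrix is the identity. By \emph{James' conjecture} for a block we mean the assertion that this happens whenever $w(\La,\beta)<p$.

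\subsection{Blocks and abacus configurations}
The abacus of a partition $\nu$ with charge $s$ has runners $0,\ldots,e-1$, and beads at the positions $\nu_j-j+s$ for $j\geq1$. Adding a node of residue $i$ moves a bead from runner $i-1$ to runner $i$. After all beads are pushed up, let $t_i$ be the first empty row on runner $i$. Following~\cite{L1}, we call $\nu$ a \emph{Rouquier partition} if its $e$-weight is at most $t_i-t_{i-1}+1$ for $1\leq i\leq e-1$. A block $R^\La_\beta$ is a \emph{Rouquier block} if, for each multipartition in it and each $k$, the $k$th component is a Rouquier partition for the charge $s_k$.

\begin{lemma}\label{Deep}
Fix $\La$ and $w$. There is a constant $C$ such that a block $R^\La_\beta$ of weight $w$ is a Rouquier block whenever $(\La-\beta,\al_i)\leq-C$ for $1\leq i\leq e-1$.
\end{lemma}

\begin{proof}
Take a multipartition in the block. Let its $k$th component have content $\beta_k$ and $e$-weight $w_k$, and put $\mu_k=\La_{s_k}-\beta_k$. Then $|\mu_k|^2=|\La_{s_k}|^2-2w_k$. Applying the identity $r\sum|x_k|^2-|\sum x_k|^2=\sum_{k<l}|x_k-x_l|^2$ to the $\mu_k$ and to the $\La_{s_k}$ gives
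\[
2w=2r\sum_kw_k+\sum_{k<l}\big(|\mu_k-\mu_l|^2-|\La_{s_k}-\La_{s_l}|^2\big).
\]
The form is positive semidefinite in level $0$. So the numbers $w_k$ and $(\mu_k-\mu_l,\al_i)$ are bounded in terms of $\La$ and $w$. On the $k$th abacus we have $t_i-t_{i-1}=-(\mu_k,\al_i)$, which is therefore within a bounded distance of $-(\La-\beta,\al_i)/r$.
\end{proof}

\section{Embedding a block in a Rouquier block}\label{Embed}

\subsection{Complements}
Fix $\La$ and a word $\bk$. Starting from $\La$, read $\bk$ from left to right, and at each letter $i$ replace the current weight $\lambda$ by $s_i\lambda$ if $(\lambda,\al_i)>0$. Call the resulting extremal weight $\omega$, and let $v_\omega\in V(\La)$ be a non-zero vector of this weight. The recursion for Demazure modules shows that
\begin{equation}\label{Dem}
f_{i_n}\cdots f_{i_1}v_\La\in U(\nn)v_\omega\qquad\text{for every subword $\bi$ of $\bk$},
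\end{equation}
where a subword need not be consecutive. By (K2), the block $R^\La_{\La-\omega}$ is Morita equivalent to $\F$. Let $M$ be its simple projective module.

Now fix $\beta$ such that $\gamma=\La-\omega-\beta$ is a sum of simple roots, and put
\[
P=\bigoplus_{\bj}E_\bj M,
\]
where $\bj$ runs over the words of content $\gamma$. This is a projective $R^\La_\beta$-module with a commuting action of $R_\gamma$.

\begin{lemma}\label{Onto}
The homomorphism $R_\gamma\to\End_{R^\La_\beta}(P)$ is surjective.
\end{lemma}

\begin{proof}
Call a module $X$ of weight $\lambda$ \emph{full} if the map $\Hom_\UU(G,G')\to\Hom(GX,G'X)$ is surjective for all $1$-morphisms $G,G'$ with source $\lambda$. Here we include morphisms of all degrees.

The module $\F$ of weight $\La$ is full. Indeed, by adjunction we may take $G=\one_\La$, and by (K2)(b) we may take $G'=F_\bi E_\bj\one_\La$. Then either $G'\F=0$ or $G'=\one_\La$.

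Suppose that $X$ is the simple module of an extremal weight $\lambda$, that $X$ is full, and that $n=(\lambda,\al_i)>0$. We claim that $X'=F_i^{(n)}X$ is full. A map $\phi:GX'\to G'X'$ is the value at $X$ of some $2$-morphism $g:GF_i^{(n)}\to G'F_i^{(n)}$. By (K2)(c), we have $F_i^{(n)}E_i^{(n)}\one_{s_i\lambda}\cong\one_{s_i\lambda}\oplus H$ with $HX'=0$. Let $g_0:G\to G'$ be the component of $gE_i^{(n)}$ given by the first summand. As $E_i^{(n)}X'\cong X$, the value of $g_0$ at $X'$ is $G'(\tau)^{-1}\circ\phi\circ G(\tau)$ for an automorphism $\tau$ of $X'$. But $\tau$ is a scalar, so this value is $\phi$.

By induction $M$ is full. Endomorphisms of $\one_\omega$ act on $M$ by scalars, so the lemma follows from (K2)(a).
\end{proof}

For an $R^\La_\beta$-module $X$, define its \emph{complement} to be
\[
X^c=\Hom_{R^\La_\beta}(P,X).
\]
We make this a left $R_\gamma$-module using the anti-involution which fixes the generators.

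\begin{lemma}\label{Comp}\leavevmode
\begin{enumerate}
\item We have $\dim1_\bj X^c=[F_\bj X:M]$. In particular, $\ch X^c$ is a linear function of $\ch X$ which does not depend on $\F$.
\item If $X$ is simple then $X^c$ is simple or zero, and distinct simple modules cannot have the same non-zero complement.
\item If some word of $X$ is a subword of $\bk$, then $X^c\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from adjunction and (K1). Part (2) holds for $\End(P)$-modules because $P$ is projective, so it follows from Lemma~\ref{Onto}.

For (3), let $\bi$ be such a word, so that $\Hom(F_\bi\F,X)\neq0$. By~\eqref{Dem}, the class of the projective module $F_\bi\F$ is a linear combination of the classes of the projective modules $E_\bj M$. By (K1), it follows that $\Hom(E_\bj M,X)\neq0$ for some $\bj$.
\end{proof}

\begin{ex}
Let $e=2$, $\La=\La_0$, $\beta=\delta$ and $\bk=01$. Then $M$ is the Specht module $S^{(2,1)}$ and $\gamma=\al_1$. The block is $\F[y]/(y^2)$, and taking complements identifies its modules with those of $R^{2\La_1}_{\al_1}$.
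\end{ex}

\subsection{Moving to a Rouquier block}
Let $\xi$ be a real linear functional on the root lattice. We call $\xi$ \emph{generic} if $\xi(\delta)=0$ and $\xi(\al)\neq0$ for every real root $\al$. An $R_\gamma$-module is \emph{$\xi$-positive} if $\xi(\eta)\geq0$ whenever $\eta$ is the content of a final segment of one of its words. These modules form a Serre subcategory.

\begin{lemma}\label{Positive}
There is a generic $\xi$, independent of $\F$, such that every complement $X^c$ is $\xi$-positive.
\end{lemma}

\begin{proof}
If $\al$ is a positive root with $(\omega,\al)\geq0$, then $|\omega+\al|^2>|\La|^2$, so the root space of $\al$ kills $v_\omega$. By the PBW theorem, $U(\nn)v_\omega$ is spanned by applying monomials in root vectors for the finitely many positive roots $\al$ with $(\omega,\al)<0$. The functional $\al\mapsto\frac re\operatorname{ht}(\al)-(\omega,\al)$ vanishes on $\delta$ and is positive on these roots. Let $\xi$ be a generic perturbation of it which is still positive on them.

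If $\bj$ is a word of $X^c$, then $E_\bj M\neq0$. So for the content $\eta$ of any final segment of $\bj$, the weight $\omega+\eta$ occurs in $U(\nn)v_\omega$. Hence $\xi(\eta)\geq0$.
\end{proof}

\begin{proposition}\label{Move}
Let $\xi$ be generic and let $\La'\neq0$ be dominant. Suppose that $R^{\La'}_\gamma$ has a non-zero $\xi$-positive module. Then there is a Rouquier block $R^{\La'}_{\gamma'}$ of weight $w(\La',\gamma)$, and a graded equivalence from the $\xi$-positive $R^{\La'}_\gamma$-modules to a Serre subcategory of the $R^{\La'}_{\gamma'}$-modules. Neither $\gamma'$ nor the induced map on characters depends on $\F$.
\end{proposition}

\begin{proof}
Choose $u$ in the finite Weyl group so that, for a real root $\al$, we have $\xi(\al)>0$ exactly when $u\al$ is congruent modulo $\delta$ to a positive finite root. Choose $\theta$ in the finite root lattice with $(\theta,\al_i)\ll0$ for $1\leq i\leq e-1$. Let $t_\theta$ be the corresponding translation, and put $\sigma=t_\theta u$. Define $\gamma'$ by $\La'-\gamma'=\sigma(\La'-\gamma)$. If $\La'$ has level $r'$, then
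\[
(\La'-\gamma',\al_i)=(u(\La'-\gamma),\al_i)+r'(\theta,\al_i).
\]
So $R^{\La'}_{\gamma'}$ is a Rouquier block by Lemma~\ref{Deep}.

If $\al$ is a positive real root with $\xi(\al)>0$, then $\sigma\al=u\al-(\theta,u\al)\delta$ is positive. So if $\sigma=s_{i_l}\cdots s_{i_1}$ is reduced, each inversion $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$ has $\xi(\beta_k)<0$.

Let $X_0$ be $\xi$-positive. A root vector for $\beta_k$ is a linear combination of monomials in the $e_i$ of weight $\beta_k$, so it kills the class $[X_0]\in V(\La')$. Let $\dot s_i$ denote the usual lift of $s_i$ to $V(\La')$. Suppose that we have constructed $X_{k-1}$ with $[X_{k-1}]=\pm\dot s_{i_{k-1}}\cdots\dot s_{i_1}[X_0]$. Then $e_{i_k}[X_{k-1}]=0$, and so $E_{i_k}X_{k-1}=0$. Put $X_k=F_{i_k}^{(n_k)}X_{k-1}$, where $n_k=(\La'-\gamma,\beta_k)\geq0$. Then $[X_k]=\pm\dot s_{i_k}[X_{k-1}]$, and the induction continues.

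By (K2), each step is an equivalence between Serre subcategories. The last assertion follows from (K1).
\end{proof}

\subsection{Equivalences}
We can now combine the two steps.

\begin{theorem}\label{Universal}
Let $B=R^\La_\beta$ be a block over any field. Then there is a Rouquier block $B'=R^{\La'}_{\gamma'}$, with the same quantum characteristic, such that $B$ is graded Morita equivalent to a quotient of $B'$. In positive characteristic, $B'$ may be chosen so that the adjustment matrix of $B$ is a submatrix of that of $B'$.
\end{theorem}

\begin{proof}
Choose $\bk$ to contain every word of content $\beta$ as a subword. By Lemma~\ref{Comp}(3), $P$ is a projective generator. By Lemma~\ref{Onto}, the functor $X\mapsto X^c$ is therefore an equivalence from the $B$-modules to the modules for a finite-dimensional graded quotient of $R_\gamma$. The element $y_1$ is nilpotent in this quotient, so it is a quotient of $R^{\La'}_\gamma$ once $\La'$ is large enough. All its modules are $\xi$-positive by Lemma~\ref{Positive}.

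Proposition~\ref{Move} now identifies the $B$-modules with a full subcategory of the $B'$-modules which is closed under subquotients and finite direct sums. Such a subcategory is the module category of a quotient of $B'$. All the functors involved are graded.

For the last assertion, take $\La'$ large enough for both $\F$ and $\mathbb C$. The two embeddings send distinct simple modules to distinct simple modules, and they induce the same linear map on characters.
\end{proof}

The proof uses only KLR algebras, so it also applies to blocks of symmetric groups, with degenerate cyclotomic Hecke algebras in place of Ariki-Koike algebras. For a single simple module, we can control the level and the weight.

\begin{proposition}\label{Single}
Let $L$ be a simple $R^\La_\beta$-module over $\mathbb C$. Suppose that there are two distinct simple modules $D$ over $\F$ with $a_{LD}\neq0$, each of which has a word that is a subword of $\bk$. Let $\La'\neq0$ be a dominant weight such that $F_i^{(\La',\al_i)+1}L=0$ for all $i$. Then some Rouquier block $R^{\La'}_{\gamma'}$ of weight at most $(\La',\gamma)$ has a non-trivial adjustment matrix.
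\end{proposition}

\begin{proof}
By Lemma~\ref{Comp} we have $\ch L^c=\sum_Da_{LD}\ch D^c$, with at least two non-zero terms, and $L^c$ is simple. By Lemma~\ref{Comp}(1), no word of $L^c$ begins with $(\La',\al_i)+1$ copies of $i$. So by (K3), $L^c$ and the modules $D^c$ which occur are all $R^{\La'}_\gamma$-modules. Now apply Lemma~\ref{Positive} and Proposition~\ref{Move}, noting that $(\gamma,\gamma)\geq0$.
\end{proof}

\section{James' conjecture for Rouquier blocks}\label{Sec:James}

\subsection{Vector bundles on the projective line}
Fix $m,m'\geq1$ and put $N=2m+2m'+2$. Consider the following bundle of rank $N$ on $\PP^1_{\mathbb C}$:
\[
V^\circ=\OO(6)^m\oplus\OO(1)^{m-1}\oplus\OO^4\oplus\OO(-1)^{m'-1}\oplus\OO(-6)^{m'}.
\]
Let $\B$ be the smooth stack of bundles of the same rank and degree whose Harder--Narasimhan polygon lies on or below that of $V^\circ$. Write $h(V)=\dim\Ext^1(V,V)$.

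Let $\widetilde\B$ be the stack of quadruples $(V,W,G,G')$, where $V\in\B$ and
\begin{itemize}
\item $W\subset V$ is a subsheaf of rank $2m+1$ and degree $7m-1$;
\item $G\subset W$ is a subsheaf of rank $m$ and degree $6m-2$;
\item $G'\subset W'=(V/W)^*$ is a subsheaf of rank $m'$ and degree $6m'-2$.
\end{itemize}
No subsheaf of $V$ has degree greater than $7m-1$, so $W$ is automatically a subbundle. Hence the projection $\pi:\widetilde\B\to\B$ is proper.

On a curve, the stack of pairs $G\subset W$ is smooth, and the stack of extensions is smooth over the stack of its two end terms. So $\widetilde\B$ is smooth. The relative tangent complex of $\pi$ has class
\[
\mathbb T=R\!\Hom(W,V/W)+R\!\Hom(G,W/G)+R\!\Hom(G',W'/G').
\]
Write $-c$ for its rank, so that $c=\dim\B-\dim\widetilde\B$.

\begin{lemma}\label{Fibres}
Each non-empty fibre $Y=\pi^{-1}(V)$ is a smooth projective variety with an affine paving, and $2\dim Y\leq h(V)-c$. For $V=V^\circ$, equality holds and
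\[
Y=\Gr(2,4)\times\Quot_2(\OO(6)^m)\times\Quot_2(\OO(6)^{m'}),
\]
where $\Quot_d$ parametrises torsion quotients of length $d$.
\end{lemma}

\begin{proof}
Let $V^+$ be the sum of the summands of $V$ of positive degree. Since $W$ exists, $V^+$ has degree $7m-1$ and rank $2m-1+u$ for some $0\leq u\leq2$. Define $u'$ in the same way using $V^*$. Then $V$ has $4-u-u'$ trivial summands, and $W=V^+\oplus(U\otimes\OO)$ with $U\in\Gr(2-u,4-u-u')$.

Write $W=W_1\oplus W_2$, where $W_1$ is the sum of the $m$ summands of highest degree. Since $G$ exists, $W_1$ has degree $6m-2+d$ for some $0\leq d\leq2$. The bundle $W_2$ has rank $m+1$ and degree $m+1-d$. It has $2-u$ trivial summands and the others have positive degree. Thus $d\leq2-u$, and the summands of $W_2$ have degree at most $3$. The summands of $G$ and of $W_1$ have degree between $4$ and $6$. Hence $G\subset W_1$, and $T=W_1/G$ has length $d$.

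Using primes for the corresponding data on $W'$, we obtain
\[
Y=\Gr(2-u,4-u-u')\times\Quot_d(W_1)\times\Quot_{d'}(W_1').
\]
This is smooth of dimension $(2-u)(2-u')+md+m'd'$. A torus acts on it with finitely many fixed points, which gives the paving.

Write $\chi=\dim\Hom-\dim\Ext^1$. Comparing the degrees of the summands gives
\begin{align*}
h(V)+\chi(W,V/W)&=h(W)+h(W')+(2-u)(2-u'),\\
h(W)+\chi(G,W/G)&=h(W_1)+h(W_2)+(2m+1)d.
\end{align*}
For the second line we use $W/G=T\oplus W_2$, together with $\chi(G,T)=md$ and $\chi(T,W_2)=-(m+1)d$. Therefore
\[
h(V)-c-2\dim Y=h(W_1)+h(W_1')+\big(h(W_2)+d\big)+\big(h(W_2')+d'\big)-(2-u)(2-u').
\]
If $d<2-u$, then $W_2$ has a summand of degree at least $2$, so $h(W_2)\geq2-u$. In all cases, then, $h(W_2)+d\geq2-u$, and likewise with primes. The inequality follows because $(2-u)+(2-u')\geq(2-u)(2-u')$.

For $V^\circ$ we have $u=u'=0$ and $d=d'=2$, and the four values of $h$ on the right vanish.
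\end{proof}

\begin{lemma}\label{Euler}
Let $Y=\pi^{-1}(V^\circ)$. The class $\mathcal N=\Ext^1(V^\circ,V^\circ)+\mathbb T-TY$ in $K^0(Y)$ has rank $\dim Y$, and its top Chern number is $\binom{9mm'}2$.
\end{lemma}

\begin{proof}
Let $U$ and $Q$ be the tautological subbundle and quotient bundle on $\Gr(2,4)$. Then $W_2=\OO(1)^{m-1}\oplus(U\otimes\OO)$ and $W_2'=\OO(1)^{m'-1}\oplus(Q^*\otimes\OO)$. In $K^0(Y)$ we have
\begin{align*}
\Ext^1(V^\circ,V^\circ)&=\Ext^1(W,V^\circ/W)+\Ext^1(W_1,W_2)+\Ext^1(W_1',W_2'),\\
R\!\Hom(G,W/G)&=\Hom(G,T)-\Ext^1(W_1,W_2)+\Ext^1(T,W_2),\\
TY&=\Hom(W,V^\circ/W)+\Hom(G,T)+\Hom(G',T').
\end{align*}
So $\mathcal N=\Ext^1(T,W_2)+\Ext^1(T',W_2')$, which has the even rank $2m+2m'+4=\dim Y$. By Serre duality,
\[
\mathcal N^*=H^0(T(-3))^{m-1}+U^*\otimes H^0(T(-2))+H^0(T'(-3))^{m'-1}+Q\otimes H^0(T'(-2)).
\]

Put $a=3m$ and $b=3m'$. Choose an exact sequence $0\to\OO^{m-1}\to\OO(3)^m\to\OO(a)\to0$. Its first map gives a section of $H^0(T(-3))^{m-1}$ over $\Quot_2(\OO(6)^m)$. The zero scheme of this section is $\Quot_2(\OO(a+3))=\PP^2$, which has the expected codimension $2m-2$. On this $\PP^2$, the bundle $S=H^0(T(-2))$ has a resolution
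\[
0\to H^0(\OO(a-1))\otimes\OO_{\PP^2}(-1)\to H^0(\OO(a+1))\otimes\OO_{\PP^2}\to S\to0.
\]
So $S$ has total Chern class $1+a\eta+\binom{a+1}2\eta^2$, where $\eta$ is the hyperplane class. If $x_1,x_2$ are the Chern roots of $U^*$, then
\[
\int_{\PP^2}c_4(U^*\otimes S)=\binom{a+1}2(x_1^2+x_2^2)+a^2x_1x_2=\binom{a+1}2\sigma_2+\binom a2\sigma_{11}
\]
in terms of Schubert classes. In the same way, the primed terms contribute $\binom{b+1}2\sigma_{11}+\binom b2\sigma_2$. The classes $\sigma_2$ and $\sigma_{11}$ are orthonormal, so the Chern number is
\[
\binom{a+1}2\binom b2+\binom a2\binom{b+1}2=\binom{ab}2.\qedhere
\]
\end{proof}

\subsection{From bundles to Hecke algebras}
The Iwahori orbits $X_x$ on the affine Grassmannian of $GL_N$ are indexed by $x\in\Z^N$. We choose the conventions so that $X_x$ contains $t^x$ and is an affine space of dimension
\[
\ell(x)=\sum_{i<j}|x_i-x_j|-\#\{i<j\mid x_i>x_j\}.
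\]
If $x\leq y$ in the closure order, then the decreasing rearrangement of $x$ is dominated by that of $y$.

Let $e>N$. For $x\in\Z_{\geq0}^N$, let $\nu(x)$ be the partition with at most $N$ parts whose abacus of charge $N$ has beads at the negative positions and at $ex_i+i-1$ for $1\leq i\leq N$. The decreasing rearrangement of these $N$ numbers lies in a dominant $e$-alcove. We use these alcoves to index the antispherical Kazhdan--Lusztig polynomials $n_{x,y}$ of~\cite{So} and their $p$-analogues ${}^pn_{x,y}$ of~\cite{RW}. A different choice of conventions applies an automorphism of the affine Dynkin diagram, which does not affect these polynomials. We need three facts.

\begin{enumerate}
\item[(P1)] We have ${}^pn_{x,z}(1)=\sum_{y\leq z}n_{x,y}(1)a_{y,z}$, where $a_{y,z}\in\Z_{\geq0}$ and $a_{z,z}=1$. For fixed $z$ and large $p$ we have ${}^pn_{x,z}=n_{x,z}$, and this lies in $v\Z[v]$ when $x\neq z$. If $y_i<y_{i+1}$, then $n_{x,y}(1)$ is unchanged when $x_i$ and $x_{i+1}$ are swapped, and it is zero when $x_i=x_{i+1}$. See~\cite{So,RW}.

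\item[(P2)] For the Hecke algebra of type $A$ at a primitive $e$th root of unity, $[S^{\nu(x)}:D^{\nu(y)}]$ equals $n_{x,y}(1)$ in characteristic $0$ and ${}^pn_{x,y}(1)$ in characteristic $p$~\cite{EL,BCH}. Here simple modules are labelled by $e$-regular partitions. Thus $a_{y,z}$ is the multiplicity of $D^{\nu(z)}$ in the reduction of the complex simple module $D^{\nu(y)}$.

\item[(P3)] Let $\Bbbk$ be a field of characteristic $p>N$. The indecomposable mixed tilting sheaf on $Z=\overline{X_z}$ is a bounded complex $\mathcal T^\bullet$ of Iwahori-constructible parity complexes with coefficients in $\Bbbk$. Let $j_x$ be the inclusion of $X_x$. Applying $H^*(X_x,j_x^*-)$ and $H^*(X_x,j_x^!-)$ to each term gives complexes $S_x$ and $C_x$ of graded vector spaces. Call the position in such a complex the \emph{outer degree}, and its sum with the cohomological degree the \emph{total degree}. Then the cohomology of $S_x$ and of $C_x$ lies in total degree $-\ell(x)$. The coefficient of $v^i$ in ${}^pn_{x,z}$ is the dimension of the cohomology of $S_x$ in outer degree $-i$, and also that of $C_x$ in outer degree $i$. This is the character formula of~\cite[\S7]{AMRW}, in the formalism of~\cite{AR}.
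\end{enumerate}

From now on we take
\[
z=(12^m,7^{m-1},6^4,5^{m'-1},0^{m'}).
\]

\begin{proposition}\label{Bad}
Suppose that $p>N$ divides $\binom{9mm'}2$. Then $a_{y,z}\neq0$ for some $y<z$ with $y_1\geq\cdots\geq y_N$.
\end{proposition}

\begin{proof}
We first let $\Bbbk$ have any characteristic $p'>N$. Later we take $p'$ to be very large, and then to be $p$.

\emph{Step 1: transversality.}
Glue a lattice to the trivial bundle on $\PP^1\setminus\{0\}$ and twist. This gives a map $f:Z\to\B$, which we normalise so that $f(t^x)=V_x=\bigoplus_i\OO(x_i-6)$. Thus $V_z=V^\circ$.

Let $J$ be the pro-unipotent radical of the Iwahori subgroup. Since $\operatorname{Lie}J+\mathfrak{gl}_N[t^{-1}]=\mathfrak{gl}_N((t))$, the Kodaira--Spencer map $\operatorname{Lie}J\to\Ext^1(f(\zeta),f(\zeta))$ is onto for every $\zeta\in Z$. Hence each map $X_x\to\B$ is smooth, and in particular $\ell(x)\geq h(V_x)$. By direct calculation, $\ell(z)=h(V^\circ)$. After replacing $J$ by a finite-dimensional quotient which acts on $Z$, the map
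\[
J\times Z\to\B\times Z,\qquad(g,\zeta)\mapsto(f(g\zeta),\zeta)
\]
is also smooth.

Put $\mathcal F=f^*\pi_*\Bbbk$. For any parity complex $\mathcal E$ on $Z$, the natural map
\begin{equation}\label{Trans}
j_x^!\mathcal E\otimes j_x^*\mathcal F\to j_x^!(\mathcal E\otimes\mathcal F)
\end{equation}
is an isomorphism. Indeed, $\mathcal E$ is $J$-equivariant. So the pullback of $\mathcal E\otimes\mathcal F$ along the action map $J\times Z\to Z$ is a smooth pullback of the external product $\pi_*\Bbbk\boxtimes\mathcal E$, for which~\eqref{Trans} is the K\"unneth formula.

The variety $\widetilde X_x=X_x\times_\B\widetilde\B$ is smooth of dimension $\ell(x)-c$. Put
\[
A_x=H_c^*(X_x,\mathcal F)=H_c^*(\widetilde X_x),\qquad B_x=H^*(X_x,\mathcal F)=H^*(\widetilde X_x).
\]
A one-parameter group of loop rotations and diagonal matrices contracts $X_x$ to $t^x$, and its action lifts to $\widetilde X_x$. As $\pi$ is proper, $B_x=H^*(\pi^{-1}(V_x))$. By Lemma~\ref{Fibres} and Poincar\'e duality, $B_x$ lies in even degrees at most $\ell(x)-c$, and $A_x$ lies in even degrees at least $\ell(x)-c$. Their common dimension $\chi_x$ is independent of $\Bbbk$ and of the order of the entries of $x$.

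The natural map $A_z\to B_z$ can be non-zero only in degree $\ell(z)-c=2\dim Y$, where $Y=\pi^{-1}(V^\circ)$. In that degree both spaces are one-dimensional, and the map is the self-intersection number of $Y$ in $\widetilde X_z$. The normal bundle of $Y$ has class $\mathcal N$, so this number is $\binom{9mm'}2$ by Lemma~\ref{Euler}.

\emph{Step 2: two filtrations.}
Apply $\mathcal E\mapsto H^*(Z,\mathcal E\otimes\mathcal F)$ to each term of $\mathcal T^\bullet$, and call the resulting complex of graded vector spaces $\Phi$. Filter $Z$ by closed unions of orbits, adding one orbit at a time.

The complexes $j_x^*\mathcal E$ and $j_x^!\mathcal E$ are sums of shifted constant sheaves of a single parity when $\mathcal E$ is even or odd. As $A_x$ and $B_x$ are even, the long exact sequences for compactly supported cohomology and for cohomology with supports break into short exact sequences. These are functorial in $\mathcal E$. Using~\eqref{Trans}, we obtain two filtrations of $\Phi$.
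\begin{itemize}
\item The first has subquotients $S_x\otimes A_x$, with $S_z\otimes A_z$ as a subcomplex. Their cohomology lies in total degrees at least $-c$.
\item The second has subquotients $C_x\otimes B_x$, with $C_z\otimes B_z$ as a quotient. Their cohomology lies in total degrees at most $-c$.
\end{itemize}
So $H(\Phi)$ lies in total degree $-c$. In that degree, the first of the maps
\begin{equation}\label{Maps}
H(S_z)\otimes A_z\to H(\Phi)\to H(C_z)\otimes B_z
\end{equation}
is injective and the second is surjective. The spaces $H(S_z)=H(C_z)$ are one-dimensional, and the composite is the natural map $A_z\to B_z$.

The Euler characteristic of the first filtration, together with (P1) and (P3), gives
\begin{equation}\label{Count}
\dim H(\Phi)=\sum_{y\leq z}a_{y,z}\,\kappa_y,\qquad\text{where}\quad\kappa_y=\sum_x(-1)^{\ell(x)+c}\,n_{x,y}(1)\,\chi_x.
\end{equation}
Here $a_{y,z}$ is taken in characteristic $p'$, while $\kappa_y$ is independent of $p'$. If $y_i<y_{i+1}$ for some $i$, then $\kappa_y=0$ by (P1), since swapping $x_i$ and $x_{i+1}$ cancels the terms in pairs.

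\emph{Step 3: comparison.}
Take $p'$ very large. For $x\neq z$, the cohomology of $S_x$ then lies in negative outer degrees, and that of $C_x$ in positive outer degrees. So the first map in~\eqref{Maps} is surjective in outer degrees $\geq0$, and the second is injective in outer degrees $\leq0$. Hence $H(\Phi)$ is the image of $A_z\to B_z$, which is one-dimensional. By~\eqref{Count}, $\kappa_z=1$.

Now take $p'=p$. In total degree $-c$, the outer terms of~\eqref{Maps} are one-dimensional and the composite is zero. So $\dim H(\Phi)\geq2$. By~\eqref{Count}, there is some $y<z$ with $a_{y,z}\kappa_y\neq0$, and this $y$ must be weakly decreasing.
\end{proof}

\subsection{Level two and beyond}
We now feed these modules into Proposition~\ref{Single}.

\begin{proposition}\label{Level}
Let $e=2N$ and $r\geq2$, and suppose that $p>e$ divides $\binom{9mm'}2$. Then some Rouquier block of level $r$, quantum characteristic $e$ and weight at most $300\,rN$ has a non-trivial adjustment matrix in characteristic $p$.
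\end{proposition}

\begin{proof}
Take $\La=\La_N$. Let $y$ be as in Proposition~\ref{Bad}, and let $L=D^{\nu(y)}$ over $\mathbb C$. By (P2), the reduction of $L$ contains both $D^{\nu(y)}$ and $D^{\nu(z)}$.

By the modular branching rule~\cite{Br}, the largest $k$ with $F_i^kL\neq0$ is the number of conormal $i$-nodes of $\nu(y)$. Suppose that $1\leq i\leq N-1$. If $y_i=y_{i+1}$, there is no addable $i$-node. If $y_i>y_{i+1}$, there is one addable $i$-node and one removable $i$-node. The addable node is the higher of the two, so it is not conormal. There are no addable $i$-nodes for $N<i<e$, and there is at most one for each of $i=0$ and $i=N$. So we may take
\[
\La'=\La_0+(r-1)\La_N
\]
in Proposition~\ref{Single}.

The entries of $y$ and $z$ lie between $0$ and $12$. So $\nu(y)$ and $\nu(z)$ fit inside the rectangle with $N$ rows and $24N$ columns. Let $\bk$ be the word of residues of this rectangle, read down each column in turn from left to right. A partition $\nu$ with fewer than $e$ rows has at most one node on each ladder. Its column word is therefore its ladder word, which is a word of $D^\nu$ over any field~\cite{LLT}. So each of our two composition factors has a word which is a subword of $\bk$.

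The weight $\omega$ corresponds to the $e$-core $\rho$ obtained from $\varnothing$ by adding, for each letter of $\bk$, all addable nodes of that residue. By induction, the letter in row $i$ and column $j$ of the rectangle adds exactly the nodes $(i+kN,\,j-kN)$ with $k\geq0$ and $j-kN\geq1$. Thus
\[
\rho=\big((24N)^N,(23N)^N,\ldots,N^N\big).
\]
This is a union of $300$ squares of side $N$, each containing at most $N$ nodes of any given residue. So every coefficient of $\gamma$ is at most $300N$, and $(\La',\gamma)\leq300\,rN$.
\end{proof}

It remains to choose $m$ and $m'$ small. The following argument with Kloosterman sums is standard; compare~\cite{HB}.

\begin{lemma}\label{Kloos}
For every prime $p>100$ there are positive integers $m,m'\leq4p^{3/4}+2$ with $9mm'\equiv1\pmod p$.
\end{lemma}

\begin{proof}
Let $K=\lceil2p^{3/4}\rceil<p$. For $x\in\F_p$, let $g(x)$ be the number of ways to write $x\equiv x_1+x_2$ with $1\leq x_1,x_2\leq K$. The Fourier transform of $g$ satisfies $\hat g(0)=K^2$ and $\sum_u|\hat g(u)|=pK$. Fourier inversion and Weil's bound $2\sqrt p$ for Kloosterman sums give
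\[
\sum_{x\in\F_p^\times}g(x)\,g\big((9x)^{-1}\big)\geq\frac{(p-1)K^4}{p^2}-2\sqrt p\,K^2>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{James}
Let $r\geq2$ and let $p>2\cdot10^6$ be prime. Then there is an Ariki-Koike algebra of level $r$ over $\overline{\F}_p$, with $q\neq1$, which has a Rouquier block of weight at most $8000\,r\,p^{3/4}$ whose decomposition matrix differs from the corresponding matrix in characteristic $0$.

Consequently, James' conjecture holds for all Rouquier blocks of level $r$ if and only if $r=1$.
\end{theorem}

\begin{proof}
Choose $m$ and $m'$ as in Lemma~\ref{Kloos}. Then $p$ divides $\binom{9mm'}2$, and $N\leq16p^{3/4}+10$. So $e=2N<p$, and $\overline{\F}_p$ contains a primitive $e$th root of unity. Proposition~\ref{Level} gives a block of weight at most $300\,rN\leq8000\,r\,p^{3/4}$. For fixed $r$, this is less than $p$ once $p$ is large enough. The case $r=1$ is~\cite[Corollary~3.15]{JLM}.
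\end{proof}

When $r=2$, the blocks we have found belong to Hecke algebras of type $B$ with cyclotomic parameters $1$ and $-1$. We have not tried to optimise the constants, and it would be interesting to know the smallest Rouquier block for which James' conjecture fails. We also do not know whether Theorem~\ref{Universal} remains true when the level of the Rouquier block is required to be $2$ and its quantum characteristic is allowed to change.

\end{document}
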